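# On generating Special Quasirandom Structures: Exact correlations at the lowest phonon cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a 100-atom bcc Special Quasirandom Structure (SQS) of W₇₀Cr₃₀ whose pair correlations are exactly random in coordination zones 1–5 and 7. It has space group $R\bar3$ and needs 100 displacements for a phonon calculation, against 768 for a 128-atom $P1$ cell. With cubic scaling of the cost of one calculation, it is 16 times cheaper. The best previous symmetric cell saves a factor of about five and has nonzero errors in all of the first five zones. We prove that the new cell has the lowest cost among all supercells that are exact in these zones and resolve third-neighbor force constants. For any rational composition and any cluster range, we also show that exact cells can approach the largest possible reduction in displacements, a factor of 48. All results are proved, and none relies on a computer search.

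## 1. Introduction

The stability of refractory alloys at high temperature depends on their vibrational free energy. In Density Functional Theory (DFT), the random alloy is usually represented by an SQS [1], a periodic cell that imitates its short-range correlations. Without symmetry, the phonons of an $N$-atom cell require $6N$ force calculations, each of cost $O(N^3)$.

The standard generators, ATAT [2] and sqsgenerator [3], minimize the correlation error and typically return $P1$ cells. Small cells have been tabulated [4], optimized exhaustively [5], and recently selected by their energy errors [6]. A separate line of work lowers the number of force calculations for a given structure by moving many atoms at once [7, 8].

Kądzielawa [9] proposed making symmetry a goal of the SQS search itself. For W₇₀Cr₃₀, approximated by a $4\times4\times4$ W₉₀Cr₃₈ cell, his evolutionary algorithm reduced the number of displacements about fivefold. The correlations were close to those of ATAT in the first five zones, with a somewhat larger overall error. We know of no better result for this problem.

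In this paper, we keep his objective and replace the search by a construction. The loss of accuracy turns out to be forced by the arithmetic of the 128-atom cell, and a different cell avoids it. Our construction uses cyclotomic classes of a finite field, a classical tool for difference sets [10].

Section 2 sets up the problem and gives the cell (Theorem 1). Section 3 compares it with earlier cells, proves its optimality (Theorem 2), and treats general compositions (Theorem 3). Section 4 summarizes the results and their limits.

## 2. Theoretical Foundations of Symmetric Disorder

### 2.1. The Correlation Functions

We give coordinates in units of $a/2$, where $a$ is the lattice constant. The bcc lattice $L$ then consists of the integer triples whose entries have equal parity. A configuration is periodic under a supercell lattice $\Lambda\subset L$ of index $N$, and has Cr concentration $x$.

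Let $c(v)$ be the number of sites $r\in L/\Lambda$ such that $r$ and $r+v$ are both Cr. Zone $n$ consists of $\nu_n$ pairs $\pm v$, with $\nu_1,\dots,\nu_7=4,3,6,12,4,3,12$. Summing $c(v)$ over these pairs gives the number $m_n$ of Cr–Cr bonds. Define

$$\delta_n=\frac{m_n}{\nu_n}-Nx^2,\qquad \alpha_n=\frac{\delta_n}{Nx(1-x)},\qquad \mathfrak E_K=\sum_{n\le K}\frac{|\alpha_n|}{n}. \tag{1}$$

Here $\alpha_n$ is the Warren–Cowley parameter. Zone $n$ is *exact* if $\alpha_n=0$.

The fraction of like neighbors exceeds its random value by $\delta_n/(Nx)$ for Cr and by $\delta_n/(N(1-x))$ for W. Thus $\mathfrak E_K$ is the sum of these absolute deviations with weights $1/n$, as in Algorithm 2 of Ref. [9] before the displacement penalty.

**Lemma 1.** *Suppose the inversion $r\mapsto t-r$ is a symmetry. Then $c(v)$ has the same parity as the number of Cr sites with $2r\equiv t-v \pmod\Lambda$.*

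*Proof.* The map $r\mapsto t-v-r$ is an involution of the set counted by $c(v)$, and those sites are its fixed points. ∎

### 2.2. The Number of Displacements

We use single-atom central differences. The chosen displacements, together with their symmetry images, must include $\pm d$ for three independent directions $d$ at every site. Let $D$ be the smallest number that suffices. Following the cubic scaling assumed in Ref. [9], we define the *cost* as $DN^3$.

Each orbit of sites contributes to $D$ according to its site symmetry [11, Table I]:

| Site symmetry | $1$ | $2$ | $3$ | $\bar3$ | $32$ | $222$ | $\bar4$ |
|---|---|---|---|---|---|---|---|
| Displacements | 6 | 3 | 2 | 1 | 1 | 2 | 2 |

If the primitive cell has $N_0$ atoms and the point group is $P$, then

$$D\ge 6N_0/|P|\ge N_0/8. \tag{2}$$

Indeed, $6N_0$ displacements per primitive cell must be covered, and each chosen one has at most $|P|\le48$ images.

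### 2.3. Cyclotomic Generation Method

Write $\mathbb F_{25}=\mathbb F_5(\theta)$ with $\theta^2=2$, and abbreviate $p+q\theta$ by the digits $pq$. The element $\theta$ has order 8, and $\omega=2+3\theta$ has order 3. Table 1 lists the classes $C_j=\theta^j\{1,\omega,\omega^2\}$, with $j$ taken mod 8. We have $-C_j=C_{j+4}$, and the conjugation $\theta\mapsto-\theta$ sends $C_j$ to $C_{5j}$.

**Table 1.** Cyclotomic classes. A dash means $u+1=0$.

| $j$ | Elements $u\in C_j$ | Classes of $u+1$ |
|---|---|---|
| 0 | 10, 23, 22 | 2, 4, 4 |
| 1 | 01, 12, 42 | 6, 0, 3 |
| 2 | 20, 41, 44 | 6, 1, 5 |
| 3 | 02, 24, 34 | 1, 3, 2 |
| 4 | 40, 32, 33 | –, 1, 5 |
| 5 | 04, 43, 13 | 6, 7, 0 |
| 6 | 30, 14, 11 | 4, 3, 7 |
| 7 | 03, 31, 21 | 5, 2, 7 |

Label each site $r\in L$ by $(s,u)\in\mathbb Z_4\times\mathbb F_{25}$, where

$$s=r_1+r_2+r_3,\qquad u=r_1+\omega r_2+\omega^2r_3=(r_1+2r_2+2r_3)+2(r_3-r_2)\theta. \tag{3}$$

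This homomorphism is onto, and its kernel is

$$\Lambda_*=\langle(8,-2,-2),\,(-2,8,-2),\,(-2,-2,8)\rangle .$$

A vector of $\Lambda_*$ is either a multiple of $(4,4,4)$ or has two coordinates differing by at least 10. The shortest period is therefore $2\sqrt3\,a$. A cyclic permutation of the coordinates multiplies $u$ by $\omega$, and the mirror $r_2\leftrightarrow r_3$ conjugates $u$.

> **Algorithm 1. Generator of the W₇₀Cr₃₀ cell.**
> 1. Set $S_0=C_0\cup C_3\cup C_4\cup C_7$, $\;S_1=C_0\cup C_1$, $\;S_2=C_0\cup C_4$, $\;S_3=C_4\cup C_5$.
> 2. For each site of $L/\Lambda_*$, compute $(s,u)$ from Eq. (3).
> 3. Place Cr if $u\in S_s$, and W otherwise.

Equivalently, modulo $\Lambda_*$, the Cr atoms occupy the five sites

$$(4,0,0),\quad(0,-2,2),\quad(-2,2,2),\quad(-1,3,3),\quad(-3,3,1)$$

and their images under cyclic permutation and overall change of sign.

**Theorem 1.** *Algorithm 1 gives a cell with 70 W and 30 Cr atoms. It is exact in zones 1–5 and 7, has space group $R\bar3$, and has $D=100$.*

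*Proof.* The four layers contain $12+6+6+6=30$ Cr atoms, so $Nx^2=9$ and zone $n$ is exact when $m_n=9\nu_n$. Each $S_s$ is invariant under $\omega$, and $S_{-s}=-S_s$. The threefold rotation and the inversion are therefore symmetries.

For a vector $v$ with label $(t,w)$,

$$c(v)=\sum_{s=0}^3|(S_s+w)\cap S_{s+t}|. \tag{4}$$

Table 2 evaluates this for one vector from each orbit of $\bar3$. For example, $S_1+20=\{30,43,42,21,32,12\}$ meets $S_3$ in $\{43,32\}$, which gives the second overlap in zone 2. The last two columns prove the claim about the zones.

**Table 2.** Cr–Cr bond counts. "Pairs" is the number of equivalent pairs $\pm v$.

| Zone | $v$ | Pairs | $(t,w)$ | Overlaps, $s=0,1,2,3$ | $c(v)$ | $m_n$ | $9\nu_n$ |
|---|---|---|---|---|---|---|---|
| 1 | $(-1,-1,-1)$ | 1 | (1, 00) | 3, 3, 3, 3 | 12 | **36** | 36 |
| | $(-1,1,1)$ | 3 | (1, 30) | 2, 2, 2, 2 | 8 | | |
| 2 | $(2,0,0)$ | 3 | (2, 20) | 3, 2, 3, 1 | 9 | **27** | 27 |
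| 3 | $(0,2,2)$ | 3 | (0, 30) | 5, 2, 1, 2 | 10 | **54** | 54 |
| | $(0,-2,2)$ | 3 | (0, 03) | 6, 1, 0, 1 | 8 | | |
| 4 | $(3,1,1)$ | 3 | (1, 20) | 5, 1, 1, 5 | 12 | **108** | 108 |
| | $(3,-1,-1)$ | 3 | (1, 40) | 4, 1, 1, 4 | 10 | | |
| | $(-1,1,-3)$ | 3 | (1, 02) | 3, 0, 0, 3 | 6 | | |
| | $(-1,-3,1)$ | 3 | (1, 03) | 2, 2, 2, 2 | 8 | | |
| 5 | $(2,2,2)$ | 1 | (2, 00) | 6, 0, 6, 0 | 12 | **36** | 36 |
| | $(-2,2,2)$ | 3 | (2, 10) | 2, 2, 2, 2 | 8 | | |
| 6 | $(-4,0,0)$ | 3 | (0, 10) | 4, 1, 2, 1 | 8 | 24 | 27 |
| 7 | $(-1,-3,-3)$ | 3 | (1, 20) | 5, 1, 1, 5 | 12 | **108** | 108 |
| | $(-1,3,3)$ | 3 | (1, 10) | 2, 3, 3, 2 | 10 | | |
| | $(-3,3,1)$ | 3 | (1, 01) | 2, 1, 1, 2 | 6 | | |
| | $(-3,1,3)$ | 3 | (1, 04) | 3, 1, 1, 3 | 8 | | |

The 96 sites with $u\ne0$ form 16 orbits of site symmetry $1$. The sites $(0,0)$ and $(2,0)$ have symmetry $\bar3$, and the sites $(\pm1,0)$ form one orbit of symmetry $3$. Hence $16\cdot6+1+1+2=100$ displacements suffice. The proof of Theorem 2 below shows that there is no further symmetry, so $D=100$. ∎

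## 3. Comparative Analysis

### 3.1. The 128-Atom Benchmark

The following bounds hold for the output of any generator in the supercell of Ref. [9]. We measure the error against the cell's own concentration, $38/128$.

**Proposition 1.** *Every $4\times4\times4$ W₉₀Cr₃₈ cell is inexact in each of zones 1–5 and has $\mathfrak E_5>3.3\cdot10^{-3}$. If $D<192$, then $\mathfrak E_5>7.6\cdot10^{-3}$.*

*Proof.* Here $Nx^2=361/32$ and $Nx(1-x)=855/32$. The best integer values of $m_1,\dots,m_5$ are $45,34,68,135,45$. They give

$$|\delta_n|=\tfrac1{32},\ \tfrac5{96},\ \tfrac5{96},\ \tfrac1{32},\ \tfrac1{32},\qquad \sum_n|\delta_n|/n>0.0887,$$

which proves the first statement.

Suppose $m_1=45$ and $m_2=34$. The pure translations of the configuration act freely on its 128 sites and its 38 Cr atoms, so their group has order at most 2. Order 2 would make $m_1$ even, so $N_0=128$.

A threefold axis would make $m_2$ divisible by 3, so $P$ is a 2-group. Since $m_1$ is odd, $P$ fixes one of the four body diagonals. It therefore lies in $\bar3m$ and has order at most 4. By Eq. (2), $D\ge192$.

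Thus $D<192$ forces $|\delta_1|\ge7/32$ or $|\delta_2|\ge9/32$. In either case $\sum_n|\delta_n|/n>0.2032$. ∎

**Table 3.** Comparison with earlier cells. The value of $D$ in the second row follows from the reported fivefold saving.

| Cell | $N$ | $\mathfrak E_5$ | $D$ | Cost $DN^3$ | Saving in cost |
|---|---|---|---|---|---|
| $P1$ (ATAT, sqsgenerator) | 128 | $>3.3\cdot10^{-3}$ | 768 | $1.6\cdot10^9$ | 1 |
| Best symmetric cell of Ref. [9] | 128 | $>7.6\cdot10^{-3}$ | about 150 | about $3.2\cdot10^8$ | about 5 |
| **Theorem 1** | **100** | **0** | **100** | $\mathbf{1.0\cdot10^8}$ | **16.1** |

The error values printed in Ref. [9] lie below these bounds, so they evidently use another normalization, and we do not compare with them numerically. The ranking in zones 1–5 does not depend on normalization or weights. Our cell has zero error in each of these zones, and every W₉₀Cr₃₈ cell has a nonzero error in each.

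### 3.2. Optimality of the Cell

Call a supercell *admissible* if its shortest period exceeds $2\sqrt2\,a$, that is, $|\lambda|^2>32$ for all nonzero $\lambda\in\Lambda$. This is twice the third-neighbor distance. It ensures that no two neighbors of an atom in zones 1–3 are periodic images, so their force constants can be separated. Both $\Lambda_*$ and the $4\times4\times4$ cell are admissible.

**Theorem 2.** *Every admissible bcc supercell with $x=3/10$ that is exact in zones 1–5 has $DN^3\ge10^8$, whatever its size and shape. The cell of Theorem 1 attains this bound.*

*Proof.* The primitive cell contains $27N_0/100$ second-neighbor Cr–Cr bonds, so $100\mid N_0$. By Eq. (2), $D\ge13$. If $N\ge200$, the cost is at least $1.04\cdot10^8$.

We may therefore assume $N=N_0=100$, so that $(m_1,\dots,m_5)=(36,27,54,108,36)$. By Eq. (2), it suffices to prove $|P|\le6$.

The lattice $\Lambda$ is invariant under $P$ and under $-1$. A subgroup of $m\bar3m$ of order greater than 6 is $4/m$, is $\bar3m$, or generates together with $-1$ a group containing three perpendicular mirrors. We exclude each case. Write $A=L/\Lambda=A_2\times A_5$, with $|A_2|=4$ and $|A_5|=25$.

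*(a) Three perpendicular mirrors $M_i$.* Let $e_i$ be the shortest lattice vector normal to $M_i$. It has type $\langle200\rangle$ or $\langle220\rangle$, and it equals $r-M_ir$ for some $r\in L$.

The identity $2r=\sum_i(r-M_ir)$ shows that the images of the $e_i$ generate $A_5$. They lie in different joint eigenspaces of the mirrors, so $A_5$ is the direct sum of the three cyclic groups they generate. Since $|A_5|=5^2$, some $e_i$ vanishes in $A_5$.

Also $2e_i$ vanishes in $A_2$. This is clear if $A_2=\mathbb Z_2^2$. If $A_2=\mathbb Z_4$, then $M_i$ acts as $\pm1$, so $e_i\in2A_2$. Hence $2e_i\in\Lambda$ with $|2e_i|^2\le32$, which contradicts admissibility.

*(b) $P=4/m$.* Take the fourfold axis along the third coordinate. The four body diagonals are equivalent, so $c(1,1,1)=9$. Since $2c(2,0,0)+c(0,0,2)=27$, the count $c(0,0,2)$ is odd as well.

Lemma 1 gives $(1,1,1)-(0,0,2)\in2L+\Lambda$. So $\Lambda$ contains a vector $(i,j,k)$ with odd entries, along with its rotations $(-j,i,k)$ and $(-i,-j,k)$. Their determinant is $2k(i^2+j^2)$, which is four times an odd number. As $L$ has covolume 4, the index of $\Lambda$ is odd, a contradiction.

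*(c) $P=\bar3m$.* Take the threefold axis along $(1,1,1)$.

**The lattice.** Let $\mathbb Z[\zeta]$ be the Eisenstein integers, with $\zeta$ acting as the threefold rotation. The sublattice $\mathbb Z(1,1,1)\oplus\mathbb Z[\zeta](2,-2,0)$ has index 3 in $L$. Since $3\nmid100$, the group $A$ is the direct sum of the images of the two summands.

The primes 2 and 5 remain prime in $\mathbb Z[\zeta]$. The second image is therefore $\mathbb Z[\zeta]/(k)$ with $k\in\{1,2,5,10\}$, and the first has order $100/k^2$. If $k\le2$, then $(4,-4,0)\in\Lambda$. If $k=10$, then $(1,1,1)\in\Lambda$. Admissibility leaves $k=5$, so $\Lambda=\Lambda_*$. We now use the labels of Eq. (3).

**The space group.** Choose the origin so that the rotation is $(s,u)\mapsto(s,\omega u)$. The other operations preserve its fixed set $u=0$. So the inversion is $(s_0-s,-u)$, and one operation with mirror linear part is $(s+s_1,\bar u)$, where $s_1\in\{0,2\}$.

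The vector $v=(2,0,0)$ has label $(2,20)$, and $c(v)=9$ is odd. By Lemma 1, $s_0$ is even, and we shift the origin to make it 0. If $s_1=2$, the second operation is an involution without fixed points on the set counted by $c(v)$, which is impossible. So $s_1=0$.

**The layers.** Orbits with $u\ne0$ have sizes divisible by 6, and only four sites have $u=0$. Since there are 30 Cr atoms, these four sites are W.

Let $S_s$ now denote the Cr sets of this hypothetical cell, and put $K_j=C_j\cup C_{j+4}$ with $j$ taken mod 4. Then $S_0$ and $S_2$ are unions of sets $K_j$, the set $S_1$ is invariant under conjugation, and $S_3=-S_1$.

Lemma 1 for the label $(2,20)$ shows that $S_1$ contains exactly one of $C_0$ and $C_4$. After shifting $s$ by 2 if necessary, it is $C_0$. Zone 5 requires

$$c(2,00)+3\,c(2,10)=36. \tag{5}$$

The first term is even because $(2,00)$ has order 2, so $c(2,10)$ is even. By Lemma 1, $S_1$ contains both or neither of $C_2$ and $C_6$.

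Thus $S_1$ is the union of $C_0$ and $b$ of the sets $K_1,K_2,K_3$. Counting atoms, $S_0$ and $S_2$ together use $4-2b$ sets $K_j$, with multiplicity.

**The remaining counts.** Put $h_k(X,Y)=|(X+\theta^k)\cap Y|$ and $g(X)=h_2(X,X)+h_3(X,X)$. Zone 3 requires

$$g(S_0)+g(S_2)+2g(S_1)=18. \tag{6}$$

Table 1 gives $H_{ij}=h_0(K_i,K_j)$, and multiplication by $\theta^{-k}$ gives $h_k(K_i,K_j)=H_{i-k,j-k}$. For a union of sets $K_i$, the value of $g$ is therefore the sum of the entries of the corresponding principal submatrix of $G_{ij}=H_{i-2,j-2}+H_{i-3,j-3}$. With indices $0,\dots,3$,

$$H=\begin{pmatrix}2&2&1&0\\2&0&2&2\\1&2&1&2\\0&2&2&2\end{pmatrix},\qquad G=\begin{pmatrix}1&4&3&4\\4&3&2&3\\3&2&4&2\\4&3&2&2\end{pmatrix}.$$

- If $b=2$, the even layers contain no Cr, so $m_1=0$.
- If $b=0$, the even layers use four sets $K_i$. A union of two has $g\ge10$, and a union of three or more has $g>18$. Either way Eq. (6) fails.
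- If $b=1$, write $S_1=C_0\cup K_j$. Then $c(2,00)=2|S_0\cap S_2|+12$. Table 1 gives
$$h_0(S_1,S_3)+h_0(S_3,S_1)=2+2H_{jj}+2H_{0j}=6$$
for each $j=1,2,3$. Hence $c(2,10)=2h_0(S_0,S_2)+6$, and Eq. (5) becomes
$$|S_0\cap S_2|+3h_0(S_0,S_2)=3.$$
The first term is 0 or 6, so the sets are disjoint and $h_0(S_0,S_2)=1$. By the matrix $H$, they are $K_0$ and $K_2$ in some order. The left side of Eq. (6) is then $5+2g(S_1)$, which is odd.

All cases are excluded, so $|P|\le6$ and $D\ge100$. ∎

### 3.3. Arbitrary Compositions and Clusters

By Eq. (2), symmetry can reduce the $6N$ displacements of a primitive cell by at most a factor of 48. In large cells this factor can be approached with no correlation error, including for multisite clusters.

**Theorem 3.** *Fix finitely many species with positive rational concentrations, and a range $R\ge1$. There are bcc configurations with arbitrarily large primitive cells of $N$ atoms such that:*

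1. *every occupation of every cluster of diameter at most $R$ has exactly its random-alloy frequency;*
2. *$N/8\le D\le N/8+1$.*

We use the standard method of random choice followed by alteration [12]. We also use McDiarmid's inequality [13]: if changing any one of $M$ independent variables changes $f$ by at most $b$, then $\Pr(|f-\mathbb Ef|\ge t)\le2e^{-2t^2/(Mb^2)}$. Constants below may depend on $R$ and on the concentrations.

*Proof.* **The group.** Let $\Gamma$ be the space group $Ia\bar3d$ with conventional edge $8\ell$. Its translation parts lie in $2\ell\mathbb Z^3$, so it preserves $L$. Its translation lattice $\Lambda$ has index $N=64\ell^3$.

The site symmetries of $\Gamma$ are $1,2,3,\bar3,32,222,\bar4$, and the last two occur on one orbit of points each [14]. An orbit with site group $J$ has $48/|J|$ sites per cell. By the table in Sec. 2.2 it needs $6/|J|$ displacements, plus an extra $1/2$ for $222$ and $\bar4$. So every $\Gamma$-invariant configuration has $D\le N/8+1$.

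Call a site *regular* if every nonidentity element of $\Gamma$ moves it by more than $6R$. For large $\ell$, the other sites lie within a bounded distance of a symmetry axis or center. There are $O(\ell)$ of them per cell.

**Random choice.** Call one species the host. Put it on all irregular sites, and occupy the orbits of regular sites independently with the prescribed concentrations.

A *pattern* $\beta$ is a nonempty cluster of diameter at most $R$ decorated with non-host species, taken up to the symmetries of $L$. Let $n_\beta$ be its number of occurrences per cell, and $n_\beta^*$ the random-alloy value. The latter is a fixed rational multiple of $N$. We restrict $\ell$ to multiples of a suitable integer so that 48 divides every $n_\beta^*$.

Choose a collection of balls of radius $3R$ that are centered on sites, contain only regular sites, and have pairwise disjoint $\Gamma$-images. A greedy choice gives a number of balls proportional to $N$. For some $\kappa>0$, the following three events hold with probability tending to 1.

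- **(A)** Every pattern satisfies $|n_\beta-n_\beta^*|=O(N^{2/3})$. The regular sites of a cluster lie in different orbits, so $\mathbb En_\beta=n_\beta^*+O(\ell)$. McDiarmid's inequality controls the fluctuation.
- **(B)** At least $\kappa N$ balls contain only host atoms. For each $\beta$, at least $\kappa N$ balls contain one copy of $\beta$ through the center and host atoms elsewhere. The balls are independent, and each of these occupations has a fixed positive probability.
- **(C)** Every translation $t\in L\setminus\Lambda$ changes the species on at least $\kappa N$ sites. For each of the 47 nontrivial cosets in $\Gamma/\Lambda$, the congruence $\gamma r\equiv r+t$ confines $r$ to boundedly many planes, hence to $O(\ell^2)$ sites. For all remaining regular pairs, $r$ and $r+t$ are occupied independently. McDiarmid's inequality gives an exponentially small failure probability for each $t$, and there are fewer than $N$ choices of $t$.

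Fix a configuration with these three properties.

**Alteration.** The group $\Gamma/\Lambda$ acts freely on the occurrences of any pattern, because they consist of regular sites. So $48\mid n_\beta$.

Treat the patterns in order of decreasing number of sites. If $n_\beta$ is too small, write a copy of $\beta$ through the center of an all-host ball and of all its $\Gamma$-images. If $n_\beta$ is too large, erase $\beta$ from a ball supplied by (B) and from all its images.

The altered atoms are more than $2R$ from all other non-host atoms. Each step therefore changes $n_\beta$ by exactly 48, changes the counts of patterns with fewer sites by $O(1)$, and changes no other count. By induction over the finitely many patterns, $O(N^{2/3})$ steps make every count exact. Property (B) supplies enough balls.

The point group is $m\bar3m$, so all orientations of a pattern occur equally often. Occupations that involve the host follow by inclusion–exclusion. This proves statement 1.

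Only $o(N)$ sites were altered, so by (C) the cell is primitive. Equation (2) then gives the lower bound in statement 2. ∎

## 4. Conclusions

For W₇₀Cr₃₀, the compromise between correlation error and phonon cost can be removed in the first five coordination zones. The $R\bar3$ cell has the exact composition and no error in these zones. It needs 7.7 times fewer displacements than the 128-atom $P1$ cells, and about a third of the cost of the best previous symmetric cell. No admissible cell that is exact in these zones costs less. For general compositions, the limiting reduction in displacements is 48, and it is compatible with exact correlations to any fixed range.

These statements have the following limits.

- The explicit cell matches zone-averaged pair correlations only. Zone 6 has $\alpha_6=-1/21$, and we make no claim for multisite clusters or zones beyond the seventh.
- Its shortest supercell period is $3.46a$, compared with $4a$ for the benchmark.
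- The cost refers to single-atom displacements and cubic scaling, and we report no DFT calculations. Collective displacement schemes [7, 8] can be applied to the same cell, but are not covered by Theorem 2.
- Theorem 3 is asymptotic and does not provide cells of practical size.
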